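# Recurrences in computability logic: completeness for a single interpretation, undecidability, and non-axiomatizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Japaridze proved that the cirquent calculus CL15 is complete for the basic logic of branching recurrence. We strengthen this to completeness for a single constant interpretation, the same for all formulas and all machines. We also prove that CL15 is undecidable. Finally, the valid formulas cease to be recursively enumerable if choice connectives are added, or if branching recurrence is replaced by parallel recurrence. These results answer all four parts of Japaridze's open problem on CL15.

## 1. Previous work and new results

We write $!,?$ for branching recurrence and corecurrence, and $!_p,?_p$ for their parallel versions. All atoms are general: they range over static games. Let $\mathcal L$ be the propositional language with connectives $\neg,\wedge,\vee,\sqcap,\sqcup,!,?,!_p,?_p$. As usual, $A\to B$ means $\neg A\vee B$. A formula is *uniformly valid* if one machine wins it under every interpretation.

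**Japaridze's theorem [1, 2].** *A formula $F$ over $\neg,\wedge,\vee,!,?$ is provable in CL15 if and only if it is uniformly valid. If $F$ is unprovable, then each machine loses $F$ under some constant interpretation. Moreover, $F$ is then incomputable under some interpretation by games depending on a numerical parameter.*

The constant interpretation here depends on the machine. The theorem therefore does not provide a constant interpretation under which $F$ is incomputable.

Xu and Liu [7] showed that CL15 is sound but incomplete for parallel recurrence. Japaridze [6] gave a complete cirquent calculus for the recurrence-free language with choice connectives. Mezhirov and Vereshchagin [8] proved that uniform and non-uniform validity coincide in the different game semantics of Blass [10]. In [3, Open Problem 7.4], Japaridze asks four questions:

- Is CL15 complete for extralogical validity, that is, for computability under every constant interpretation?
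- Is CL15 decidable?
- Is the corresponding logic of parallel recurrence axiomatizable?
- Can the extension of the language of CL15 by $\sqcap,\sqcup$ be axiomatized?

We answer them in this order.

**Theorem 1.** *There is a constant interpretation $\star$ such that, for every $F\in\mathcal L$, the game $F^\star$ is computable if and only if $F$ is uniformly valid. In particular, for every formula $F$ of CL15,*
$$\mathrm{CL15}\vdash F\iff F^\star\text{ is computable}.$$

**Theorem 2.** *Provability in CL15 is $\Sigma^0_1$-complete, already for formulas $!A\to\,!B$ with $A,B$ recurrence-free.*

**Theorem 3.** *Uniform validity over $\neg,\wedge,\vee,!_p,?_p$ is $\Pi^0_2$-hard.*

**Theorem 4.** *Uniform validity over $\neg,\wedge,\vee,\sqcap,\sqcup,!,?$ is $\Pi^0_2$-hard, already for formulas with three occurrences of choice connectives.*

Thus the logics in Theorems 3 and 4 have no sound and complete effective proof system. By Theorem 1, the same holds for non-uniform validity. Theorem 2 contrasts with the decidability of affine logic [11]. It also shows that the tentative argument in [9] for the decidability of full CL15 cannot be completed.

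Enumeration games, the environment that plays fresh numbers, and diagonalization over machines are taken from [2]. Representing counter units by resources is standard in linear logic [12]. The main new devices are the games of Section 3, the zero test without choice connectives in Section 5, and the construction of Section 6.

## 2. Preliminaries

We use the semantics of [1, §2], with choice connectives and parallel recurrence as in [4]. The players are the machine $\top$ and the environment $\bot$. The adversary of a player $\wp$ is $\bar\wp$. A run is *$\wp$-illegal* if its first illegal move is made by $\wp$, and then $\wp$ loses it. Legality need not be decidable.

A run $\Upsilon$ is a *$\wp$-delay* of $\Theta$ if each player makes the same sequence of moves in both, and every $\wp$-move that follows a given $\bar\wp$-move in $\Theta$ also follows it in $\Upsilon$. Equivalently, $\Theta$ is a $\bar\wp$-delay of $\Upsilon$. A game is *static* if, for both $\wp$, passing to a $\wp$-delay preserves the properties "not $\wp$-illegal" and "won by $\wp$". All connectives of $\mathcal L$ preserve staticity [4, 5].

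A *constant interpretation* assigns a parameter-free static game to each atom. These suffice in the definition of uniform validity: a machine that wins under all of them can be run with fixed parameter values in place of the actual ones. From now on all interpretations are constant.

Machines are the HPMs of [1]. We describe them in rounds and list moves in the order in which they are processed. This is harmless, because the actual run is a $\top$-delay of the listed one.

The games $!_pA$ and $?_pA$ have one copy of $A$ for each natural number. The games $!A$ and $?A$ have one *thread* of $A$ for each infinite bitstring. A move $w.\alpha$, with finite *address* $w$, makes the move $\alpha$ in every thread extending $w$. These threads form a *cylinder*. In $A_0\sqcap A_1$ the environment may *resolve* the choice by picking $i$, after which $A_i$ is played. In $A_0\sqcup A_1$ the machine may do so.

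A *port* of a run is an occurrence of an atom, together with a thread or copy for each enclosing recurrence or corecurrence, such that all enclosing choices are resolved in its favour. Each port has its own subrun. A run is legal exactly when it is well formed and its subrun in every port is legal. Well-formedness does not depend on the interpretation.

A port at a positive occurrence is an *input*, and it is *true* if the machine wins its subrun. A port at a negative occurrence is an *output*, and it is *true* if the environment wins its subrun. The machine wins a legal run exactly when the formula is classically true under the following reading:

- recurrences are universal quantifiers, and corecurrences existential quantifiers, over threads or copies;
- a resolved choice is its chosen component;
- an unresolved $\sqcap$ is true and an unresolved $\sqcup$ is false.

An *enumeration game* is one whose legal moves, for either player at any time, are the natural numbers, and whose winner depends only on the two sets of numbers played. Such games are static.

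## 3. Proof of Theorem 1

### 3.1. Combining games

Let $K\subseteq\mathbb N$, and let $A_k$ be a static game for each $k\in K$. Define a game $[A_k]_{k\in K}$ as follows. Either player may make *announcements* $k$ and moves $k.\alpha$, where $k\in K$. The moves $k.\alpha$ form a subrun in *component* $k$. A run is legal if all its moves have these forms and each component $k$ is legal in $A_k$.

The winner of a legal run is the winner of component $k$, where $k$ is the largest number announced by either player. If there is no largest announcement, $\top$ wins.

**Lemma 5.** *The game $[A_k]_{k\in K}$ is static.*

*Proof.* Let $\Upsilon$ be a $\wp$-delay of $\Theta$. We first claim that if the first illegal move of $\Upsilon$ is a $\wp$-move $a$, then $\Theta$ becomes illegal no later than $a$.

This is clear if $a$ has neither permitted form. Otherwise $a$ belongs to some component $k$. Let $\Psi$ and $\Phi$ be the prefixes of $\Upsilon$ and $\Theta$ ending with $a$. Obtain $\Phi'$ by appending to $\Phi$ the $\bar\wp$-moves of $\Psi$ that it lacks. Then $\Psi$ is a $\wp$-delay of $\Phi'$. Since $A_k$ is static, component $k$ of $\Phi'$ is $\wp$-illegal. The appended moves belong to $\bar\wp$, so $\Phi$ is already illegal. This proves the claim.

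Suppose that in this situation the first illegal move of $\Theta$ were a $\bar\wp$-move $b$. Then $b$ would precede $a$ in $\Theta$, and hence in $\Upsilon$. By the claim with the roles exchanged, $\Upsilon$ would become illegal no later than $b$, a contradiction. So if $\Upsilon$ is $\wp$-illegal, so is $\Theta$. Symmetrically, if $\Theta$ is $\bar\wp$-illegal, so is $\Upsilon$.

Now suppose $\wp$ wins $\Theta$. Then either $\Upsilon$ is $\bar\wp$-illegal, or both runs are legal. In the latter case they contain the same announcements, and the deciding component, if any, is static. In both cases $\wp$ wins $\Upsilon$. ∎

### 3.2. A simulation

Replacing a move at address $w$ by the corresponding moves at $w0$ and $w1$ changes no thread. Split a move in this way until all its addresses are longer than all earlier moves. Each piece then has the same role in all threads it reaches: it is ill formed, or a choice, or a move in one atom occurrence. This role is computable without knowing the interpretation. We tacitly split moves before translating them.

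Given a machine $M$, a formula $F$ and a number $k$, let $M[F,k]$ be the following machine for $F$. It maintains an imaginary play of $M$, and in each round does three things.

1. It passes the environment's new moves to $M$. Choices are unchanged, and a move $\alpha$ inside an atom becomes $k.\alpha$.
2. As the imaginary environment, it makes finitely many announcements of $k$ inside atoms, so that every port eventually receives one. For instance, round $t$ can use all addresses of length $t$ and copy numbers at most $t$ at which an atom is already available.
3. It runs $M$ for one step. It copies $M$'s choices to the real play, copies moves $k.\alpha$ inside atoms as $\alpha$, and ignores all other moves inside atoms.

On meeting an ill-formed move it stops, and the imaginary environment stays silent from then on.

### 3.3. The interpretation

Enumerate all pairs $(M_n,F_n)$ in which $M_n$ is a machine and $F_n\in\mathcal L$ is not uniformly valid. We choose numbers $k_0<k_1<\cdots$ in stages, and *forbid* at most one number per stage.

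At stage $n$, choose $k_n$ larger than all numbers chosen or forbidden so far. Since $F_n$ is not uniformly valid, $M_n[F_n,k_n]$ loses some run $\Theta_n$ under some interpretation $*_n$. Let $\Omega_n$ be the accompanying imaginary run of $M_n$. If $M_n$ announces a number greater than $k_n$ in some port of $\Omega_n$, forbid one such number.

Let $K=\{k_0,k_1,\dots\}$. It contains no forbidden number. For each atom $P$ put
$$P^\star=[A_k]_{k\in K},\qquad\text{where }A_{k_n}=P^{*_n}.$$
We show that $M_n$ loses the run $\Omega_n$ of $F_n^\star$.

As long as $\Omega_n$ is legal, so is the part of $\Theta_n$ translated so far. The imaginary announcements of $k_n$ are legal. Hence a first illegal move by the environment in $\Omega_n$ would give a first illegal move by the environment in $\Theta_n$. That is impossible, because the machine loses $\Theta_n$. For the same reason, the real environment makes no ill-formed move while $\Omega_n$ is legal.

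So if $\Omega_n$ is illegal, $M_n$ loses it. If it is legal, the simulation never stops. No announcement exceeds $k_n$, since otherwise a forbidden number would have been announced. Every port receives the announcement $k_n$, and is therefore decided by component $k_n$. Thus $\Omega_n$ and $\Theta_n$ have the same choices and the same true ports, and again $M_n$ loses.

Consequently $F^\star$ is incomputable whenever $F$ is not uniformly valid. The converse is immediate. The statement about CL15 follows from Japaridze's theorem. ∎

**Remark.** The enumeration games used in [2] cannot yield Theorem 1. Neither $?P$ nor $?\neg P$ is valid, but for every enumeration game $A$ one of $?A$ and $?\neg A$ is computable.

Indeed, consider the strategy that plays $n_r-1$ at every address $0^{n_1}1\cdots0^{n_r}1$ with $n_r>0$. Suppose it loses a run of each game. Build a thread of each run, block by block, so that the machine's numbers in either thread are exactly the environment's numbers in the other. The two threads assign opposite winners to the same pair of sets in $A$, a contradiction.

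## 4. Wirings

In the remaining formulas, each atom occurrence lies under at most one recurrence. The only exception is an atom $H$ in Section 6. It is treated separately, and its ports are ignored in this section.

A *wire* joins an output to an input with the same atom. A *wiring* is a set of wires in which no port is used twice. For occurrences $p,q$ under branching recurrences and finite bitstrings $u,v$, a *bundle* consists of the wires joining $(p,ux)$ to $(q,vx)$, for all infinite bitstrings $x$.

**Lemma 6 (copycat).** *Suppose a machine effectively declares a growing wiring between existing ports during a play. It declares bundles in the branching case, and individual wires in the parallel case. Then it can play in these ports, independently of the interpretation, so that it does not make the first illegal move and, in a legal run, every declared wire with a true output has a true input.*

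*Proof.* The machine copies the environment's moves in both directions along each wire, in order, starting with those made before the declaration. For a bundle, a move in $p$ at address $uw$ is copied to $q$ at $vw$, and a move at a proper prefix of $u$ is copied at $v$. The other direction is symmetric.

For each wire, the subrun at either end is a $\top$-delay of the subrun at the other end with its labels reversed. Staticity gives the assertion about truth.

Suppose the machine made the first illegal move, in a port $\pi$. Cut the run after that move and append the outstanding copies on the wire at $\pi$. The subrun at $\pi$ is $\top$-illegal, so by staticity the subrun at the other end is $\bot$-illegal. The environment therefore moved illegally earlier, a contradiction. ∎

For the converse direction we use *noisy plays*, in which atoms are regarded as enumeration games. In round $t$ the environment acts as follows.

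1. It makes finitely many legal choices, possibly none.
2. It plays in each atom occurrence at each address of length $t$ where that occurrence is available in all threads. Under parallel recurrence it plays in all copies up to $t$, and outside recurrences it plays once. Each of these moves is a number it has never played before.
3. It lets the machine take one step.

A noisy play against a uniform solution is legal. Let $\mathrm{env}(\pi)$ and $\mathrm{mach}(\pi)$ be the sets of numbers played by the two players in a port $\pi$. Distinct ports have distinct sets $\mathrm{env}(\pi)$. We therefore obtain a wiring by joining an output $o$ to an input $\iota$ with the same atom exactly when
$$\mathrm{env}(o)=\mathrm{mach}(\iota)\quad\text{and}\quad\mathrm{env}(\iota)=\mathrm{mach}(o).$$

A *valuation* of a wiring assigns arbitrary truth values to outputs, and makes an input true exactly when it is wired to a true output.

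**Lemma 7.** *Every valuation of the wiring of a legal noisy play gives the actual truth values of the ports under some interpretation.*

*Proof.* Interpret $P$ as the enumeration game that $\top$ wins exactly when the sets played by $\top$ and $\bot$ are $\mathrm{env}(o)$ and $\mathrm{mach}(o)$, respectively, for some true $P$-output $o$. Outputs get the right values because $\mathrm{env}$ is injective. Inputs get the right values by the definition of the wiring. ∎

To refute a purported uniform solution, it thus suffices to find a noisy play and a valuation that falsifies the formula.

Our formulas have in their antecedent a recurrence of a conjunction of *rules* $A\to B$. A *node* is a rule in one thread or copy. The atoms of $A$ give inputs, and the unnegated atoms of $B$ give outputs. A node *fires* if its premise $A$ is true.

All premises will be monotone. So, given some initially true outputs and a set of *selected* outputs at each node, there is a *least valuation* in which every firing node has its selected outputs true. It is obtained by iteration. Each firing node fires at a finite stage, because it has finitely many inputs.

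## 5. Counter machines: proofs of Theorems 2 and 3

A two-counter machine has finitely many transitions $(q,\mathrm{op},q')$, where $\mathrm{op}$ is $\mathrm{inc}_i$, $\mathrm{dec}_i$ or $\mathrm{zero}_i$ for $i\in\{1,2\}$. A decrement is enabled when its counter is positive, and a zero test when its counter is zero. The machine starts in $(q_0,0,0)$. It is deterministic: at most one transition is enabled in each configuration. Some zero-test transitions may be *marked*.

Let $W_e$ be the $e$-th recursively enumerable set, and put $N=|W_e|\in\mathbb N\cup\{\infty\}$. From $e$ we can compute a machine whose computation contains exactly $N$ marked tests of each counter. To do so, apply Minsky's simulation [13] to a program enumerating $W_e$ without repetition. Counter 2 is empty between simulated instructions. At each enumerated element, perform a marked test of counter 2, transfer counter 1 to counter 2, perform a marked test of counter 1, and transfer back.

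Let $\Gamma$ be the conjunction of the following rules, with one rule of the appropriate kind for each transition from $q$ to $q'$:
$$
\begin{array}{ll}
\mathrm{inc}_i:& Q_q\to C_i\wedge\big(Q_{q'}\vee(D_i\wedge E_i)\big)\\[2pt]
\mathrm{dec}_i:& \big(Q_q\wedge(C_i\vee E_1\vee E_2)\big)\vee D_i\to Q_{q'}\\[2pt]
\mathrm{zero}_i\text{, unmarked}:& Q_q\wedge(Z_i\vee E_{3-i})\to Q_{q'}\wedge Z_i\\[2pt]
\mathrm{zero}_i\text{, marked}:& Q_q\wedge(Z_i\vee E_{3-i})\to Q_{q'}\wedge Z_i\wedge G_i\\[2pt]
\mathrm{bus}_i:& E_i\vee E_i\to E_i\wedge E_i\\[2pt]
\mathrm{collect}:& (G_1\vee E_2)\wedge(G_2\vee E_1)\to G.
\end{array}
$$
Put $I=Q_{q_0}\wedge Z_1\wedge Z_2$. A *$\Gamma$-network* consists of any set of nodes for these rules, one *source* with the three outputs of $I$, and a wiring.

The idea is that an increment may divert the truth of the state atom into $D_i$. Only a decrement can restore it, and this must happen before the next test of counter $i$. The atoms $E_i$ switch off the checks that such a diversion would otherwise disturb.

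**Lemma 8.**

(a) *There is a recursively enumerable $\Gamma$-network with an effective list of $N$ distinct $G$-outputs such that the following holds. If an assignment of truth values to ports makes the source and all nodes true, and each wire with a true output has a true input, then all listed outputs are true.*

(b) *Every $\Gamma$-network has a valuation that makes the source and all nodes true and has at most $N$ true $G$-outputs.*

*Proof of (a).* List one node for each step of the computation. Join consecutive nodes by $Q$-wires, and consecutive $\mathrm{zero}_i$ nodes by $Z_i$-wires, starting from the source. Pair each decrement with the latest unpaired increment of the same counter, and join them by a $C_i$-wire and a $D_i$-wire. Once the $k$-th marked tests of both counters have appeared, insert a collect node into the list and wire their $G_1$- and $G_2$-outputs to it.

For each $i$, take the $E_i$-ports of the listed nodes in order, and add one $\mathrm{bus}_i$ node for each. Wire the first output of each bus node to the first input of the next. Wire each listed port to the second input or second output of its bus node, as appropriate. A true $E_i$-output now makes all later $E_i$-inputs in the list true.

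Fix a collect node and $i\in\{1,2\}$. We show that its conjunct $G_i\vee E_{3-i}$ is true. Consider only the earlier listed nodes. We may assume that none has a true $E_{3-i}$-output.

Before the first node with a true $E_i$-output, all $Q$-, $C$- and $Z$-outputs are true, by induction. After that node, all $E_i$-inputs are true. Hence all the guards $C_j\vee E_1\vee E_2$ and $Z_{3-i}\vee E_i$ are true.

Call an increment *pending* until its paired decrement occurs. We prove the following invariant after each step:

> The latest $Z_i$-output is true, and either the latest $Q$-output is true or some pending $\mathrm{inc}_i$ node has a true $D_i$-output.

It holds at the source. Suppose the second alternative holds before a step. Then counter $i$ is positive, so the step is not $\mathrm{zero}_i$. Either the alternative persists, or the step is the paired decrement, which fires and has a true $Q$-output.

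Otherwise the step has a true $Q$-input, so it fires. It yields a true $Q$-output or, only in the case of $\mathrm{inc}_i$, a true $D_i$-output. If it is $\mathrm{zero}_i$, it also yields a true $Z_i$-output.

This proves the invariant, and shows that every $\mathrm{zero}_i$ node considered fires. So the $G_i$-input of the collect node is true. Thus all $N$ collect nodes fire.

*Proof of (b).* Select $C_i$ and $Q_{q'}$ at increments, and all outputs at other nodes. Take the least valuation in which the source is true. No $D_i$- or $E_i$-output is true.

Each transition node has one $Q$-input and one $Q$-output. So the firing transition nodes form a single path $v_1,v_2,\dots$ of $Q$-wires from the source, and they fire in this order. Each decrement on the path receives $C_i$ from its own earlier increment. Hence the counter values calculated along the path are nonnegative. Each $\mathrm{zero}_i$ node on the path receives $Z_i$ from the source or from an earlier such node. By induction, these nodes are joined consecutively by $Z_i$-wires, starting from the source.

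If every zero test on the path occurs at counter value zero, the path is an initial part of the computation. At most $N$ of the $G_1$-outputs are then true. Each firing collect node needs its own, so we are done.

Otherwise let $v_t$ be the first incorrect test, say of counter $i$. Before $v_t$ there are more increments than decrements of that counter. So some $\mathrm{inc}_i$ node $v_s$, with $s<t$, has its $D_i$-output wired to none of $v_1,\dots,v_{t-1}$. Change the selection at $v_s$ to $C_i,D_i,E_i$, and take the new least valuation.

The $Q$-output of $v_s$ is now false, and no other node has a true $D_1$- or $D_2$-output. Hence none of $v_{s+1},\dots,v_t$ fires. All $E_{3-i}$-ports remain false. Therefore the firing $\mathrm{zero}_i$ nodes of the entire network form an initial segment of the path of $Z_i$-wires from the source. This segment stops before $v_t$.

The nodes $v_1,\dots,v_{t-1}$ form an initial part of the computation, so at most $N$ of the $G_i$-outputs are true. Since $E_{3-i}$ is false, each firing collect node needs its own. ∎

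**Proof of Theorem 2.** We show that
$$!\Gamma\to\ !(I\to G)$$
is uniformly valid exactly when $N\ge1$.

Suppose $N\ge1$. Give the nodes $v$ of the network in Lemma 8(a) distinct tags $\tau_v$ of the form $0^j1$. For each thread $x$ of the consequent, use its $I$ as the source, and place $v$ in thread $\tau_vx$ of $!\Gamma$. Wire one listed $G$-output to the $G$-input of thread $x$. As $x$ varies, each wire becomes a bundle. By Lemmas 6 and 8(a), copycat along these bundles is a uniform solution.

Suppose $N=0$, and take a noisy play against a purported uniform solution. Fix one thread $x$ of the consequent, and make the outputs of its other threads false. The nodes of $!\Gamma$, with the source in thread $x$, form a $\Gamma$-network. Lemma 8(b) makes $!\Gamma$ true and makes $I\to G$ false in thread $x$. By Lemma 7 the machine loses under some interpretation, a contradiction.

The set $\{e:W_e\ne\emptyset\}$ is $\Sigma^0_1$-complete, and CL15-provability is recursively enumerable. Japaridze's theorem finishes the proof. ∎

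**Proof of Theorem 3.** We show that
$$!_p\Gamma\to(I\to\ !_pG)$$
is uniformly valid exactly when $N=\infty$.

If $N=\infty$, place the nodes of Lemma 8(a) in distinct copies of $\Gamma$, wire the listed outputs to the copies of $G$, and apply Lemma 6.

If $N<\infty$, apply Lemma 8(b) to a noisy play against a purported uniform solution. It makes $!_p\Gamma$ and $I$ true, but only finitely many copies of $G$ true. Lemma 7 gives a contradiction.

The set $\{e:W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete. ∎

## 6. Choice connectives: proof of Theorem 4

Keep $\Gamma$, $I$, $G$ and $N$ from Section 5. All other atoms below are new. Let $\Delta$ be the conjunction of the following rules, where $i\in\{0,1\}$:
$$
\begin{array}{ll}
\mathrm{copy}:& X\to X\wedge X,\qquad Y\to Y\wedge Y\\[2pt]
\mathrm{step}:& R\wedge G\to T\wedge\big(R\vee(D\wedge\neg X)\big)\\[2pt]
\mathrm{finish}_i:& R\wedge Y\to(V\wedge A_i)\vee D\\[2pt]
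\mathrm{top}:& (V\vee X)\wedge(A_0\sqcap A_1)\to P\\[2pt]
\mathrm{link}:& (P\vee D)\wedge(T\vee Y)\to P\\[2pt]
\mathrm{end}:& P\to J\wedge\neg X\\[2pt]
\mathrm{close}_i:& L\to U\wedge B_i.
\end{array}
$$
The two negated occurrences of $X$ give inputs. Put $H_0=H$ and $H_1=\neg H$. For $s\in\{0,1\}$, let $S_s$ be
$$
I\wedge R\wedge\big((X\wedge L\wedge\,!H_s)\vee(Y\wedge\,!H_{1-s})\big)\ \to\ J\vee\big((U\vee Y)\wedge(B_0\sqcap B_1)\big).
$$
Theorem 4 follows once we prove that
$$F\ =\ \ !(\Gamma\wedge\Delta)\to\ !S_0\vee\,!S_1$$
is uniformly valid exactly when $N=\infty$. All three choices in $F$ belong to the environment.

A *client on side $s$* is a thread $x$ of $!S_s$. We identify it with the bitstring $sx$. It is *closed* if its choice has been resolved, and *open* otherwise. It is an *$X$-client* if its antecedent is true through the first disjunct, and a *$Y$-client* if it is true through the second. A *ladder of length $n$* consists of a top node, $n$ link nodes and an end node, joined in this order by $P$-wires.

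Here is the idea. Closed $X$-clients and open $Y$-clients are easy to win. A $Y$-client closed after $m$ steps needs a ladder longer than $m$ whose top is resolved. To force the resolution of a ladder of length $n$, an open $X$-client needs $n$ steps. So open clients must keep taking steps forever, and each step costs one $G$.

### 6.1. If $N=\infty$, then $F$ is uniformly valid

The formula $?!H\to\,!?H$, that is, $!?\neg H\vee\,!?H$, is uniformly valid [1]. The machine runs a uniform solution of it on the occurrences of $H$ in the first disjuncts of $S_0$ and $S_1$, using the client threads as the outer threads. It runs another on the occurrences in the second disjuncts. This ensures:

$(\dagger)$ Two clients on opposite sides cannot both be $X$-clients, and cannot both be $Y$-clients.

On the other atoms the machine uses Lemma 6. It gives every client a copy of the following recursively enumerable collection of nodes and wires.

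- The network of Lemma 8(a), with the client's $I$ as source.
- Step nodes $r_1,r_2,\dots$, with the $k$-th listed $G$-output wired to $r_k$.
- One ladder of each length $n\ge1$. The $T$-inputs of all their links are wired to distinct step nodes.
- One node for each of $\mathrm{finish}_0,\mathrm{finish}_1,\mathrm{close}_0,\mathrm{close}_1$.
- A chain of copy nodes carrying the client's $X$-output to the $X$-inputs of all its step, top and end nodes.
- A chain of copy nodes carrying its $Y$-output to its own $Y$-input and to its finish nodes, with infinitely many spare outputs.

As before, node $v$ of client $\xi$ is placed in thread $\tau_v\xi$, with distinct tags $\tau_v$ of the form $0^j1$. The machine gradually declares all these wires. It also declares the following ones.

**(W1)** In round $k\ge1$, for every client that is still open, it wires the $R$-output of $r_{k-1}$ to $r_k$. Here $r_0$ denotes the client itself. A closed client has received a finite number $m$ of these wires. We say that it *closed after $m$ steps*.

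**(W2)** When a client is closed with choice $j$, the machine wires the client's $L$-output to its $\mathrm{close}_j$ node. It wires that node's outputs to the client's $U$- and $B_j$-inputs.

**(W3)** For each $n$, the machine waits for a finite bitstring $w_n$ and a bit $i_n$ such that the environment has chosen $i_n$ at the top of the length-$n$ ladder of every client extending $w_n$. It keeps the first such pair found. From then on, each client $\eta$ that closed after $n-1$ steps *borrows* the length-$n$ ladder of the client $w_n\eta$. Writing $f$ for $\eta$'s node $\mathrm{finish}_{i_n}$, the machine wires:

- the $R$-output of $\eta$'s $r_{n-1}$ to $f$;
- the $V$- and $A_{i_n}$-outputs of $f$ to the borrowed top;
- the $D$-outputs of $\eta$'s nodes $r_1,\dots,r_{n-1},f$ to the $n$ borrowed links;
- $n$ spare $Y$-outputs of $\eta$ to these links;
- the $J$-output of the borrowed end node to $\eta$.

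The ladder ports used in (W3) were previously unused, and the map $\eta\mapsto w_n\eta$ is injective. So no port receives two wires. At each time the open clients, and the clients closed after a given number of steps with a given choice, form finite unions of cylinders. Hence all declarations can be made effectively by bundles.

Suppose this strategy loses a run. The run is legal, and all rule nodes are true. Each side has a client with a true antecedent and a false consequent. By $(\dagger)$, one of these is an $X$-client $\xi$ and the other is a $Y$-client $\eta$.

The client $\xi$ stays open, since otherwise (W2) makes its consequent true. The client $\eta$ is closed, since its $Y$-input is true and an unresolved $\sqcap$ is true. Say $\eta$ closed after $n-1$ steps.

All step nodes of $\xi$ have true $G$- and $X$-inputs. By (W1) and induction, they all have true $R$- and $T$-outputs. If the top of $\xi$'s length-$n$ ladder stayed unresolved, it would fire, and so would all links and the end node. That end node would then be false, because its $X$-input is true. So the top is resolved at some finite address, and the machine eventually finds $w_n$ and $i_n$.

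Therefore $\eta$ borrows a ladder. Follow its true $R$-output through $r_1,\dots,r_{n-1},f$. Either one of these nodes has a true $D$-output, or the $V$- and $A_{i_n}$-outputs of $f$ are both true. All borrowed links have true $Y$-inputs. In either case some $P$-output of the borrowed ladder is true, and truth propagates to its end. So $\eta$'s $J$-input is true, a contradiction. ∎

### 6.2. If $N<\infty$, then $F$ is not uniformly valid

Suppose $M$ is a uniform solution. We consider noisy plays against $M$, with $H$ interpreted as a game without legal moves whose winner will be fixed later. All these plays are legal. Clients now also count as nodes.

#### Finite evidence for wires

A *pattern* is a finite sequence $(p_1,q_1,\dots,p_n,q_n)$ of atom occurrences outside the choices, such that $q_j$ and $p_{j+1}$ belong to the same rule. A node $v_0$ *realizes* it if there are nodes $v_1,\dots,v_n$ such that, for each $j$, port $p_j$ of $v_{j-1}$ is wired to port $q_j$ of $v_j$.

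A position *records* the pattern for $v_0$ if there are finite bitstrings $u_0,\dots,u_n$ with the following properties:

- $u_0$ is a prefix of the thread of $v_0$;
- for each $j$, some number has been played both by the machine in $p_j$ at a prefix of $u_{j-1}$, and by the environment in $q_j$ at an extension of $u_j$.

Recording persists as the play continues. In a given position, the nodes for which a given pattern is recorded form a finite union of cylinders.

**Lemma 9.** *In a noisy play:*

(a) *A realized pattern is recorded at some finite time.*

(b) *Suppose a pattern is recorded for $v_0$. Starting at $v_0$ and following the wires from $p_1,p_2,\dots$, one arrives at $q_1,q_2,\dots$, until the pattern ends or an unwired port is met.*

*Proof.* (a) Let $u_n$ be empty and work backwards. Suppose $u_j$ is a prefix of the thread of $v_j$. The environment plays some number in port $q_j$ of $v_j$ at an address extending $u_j$. The machine plays the same number in port $p_j$ of $v_{j-1}$. Let $u_{j-1}$ be the address of that move. Only finitely many moves are involved.

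(b) Suppose we have reached a node whose thread extends $u_{j-1}$. The machine has played the $j$-th recorded number in its port $p_j$. The environment plays that number only once. So this port can be wired only to port $q_j$ of a node whose thread extends $u_j$. ∎

We use three kinds of patterns.

- *Guess $i$.* For a top node, its $V$-input leads to a $\mathrm{finish}_i$ node. For a client, its $U$-input leads to a $\mathrm{close}_i$ node.
- *Depth $n$*, for a top node. Its $P$-output leads, by $P$-wires, through $n$ links to an end node.
- *Height $n$*, for a client. Its $R$-output leads, by $R$-wires, through $n$ step nodes. The path may continue further. Height $0$ is the empty pattern.

By Lemma 9(b), a node that realizes a guess has no other guess recorded. Likewise, a top that realizes a depth has no other depth recorded. Call a top or a client *spoiled* if, for some $i$, guess $i$ is recorded for it and the environment has chosen $1-i$ in it.

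#### The play

An *$h$-position* is a finite initial part of a noisy play against $M$, ending in the choice phase of a round, such that:

1. every resolved top is spoiled or has a recorded depth at most $h$;
2. each side has a *reserve*, meaning a cylinder of clients each of which is open or spoiled;
3. some closed client has recorded height $h$.

A $0$-position exists: start by closing the clients at address $0$ on side $0$. Let $h\le N$ be largest such that an $h$-position exists. Continue from such a position, using the following policy in every later choice phase.

- Spoil every unresolved top and every open client that has a recorded guess.
- Then choose $0$ in every unresolved top that has a recorded depth at most $h$.

This takes finitely many moves per round. It preserves conditions 1–3, with the same reserves. By Lemma 9(a), the resulting play has two properties.

**(P1)** Every top or client that realizes a guess has its choice resolved.

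**(P2)** Every top that realizes a depth at most $h$ is resolved.

It also has a third.

**(P3)** If $h<N$, no client realizes height $h+1$.

Indeed, that height would be recorded for the client at some finite time. If the client is still open then, we could close a cylinder around it, small enough to contain only open clients and to miss a subcylinder of the reserve. Whether or not this move is needed, we would obtain an $(h+1)$-position, contrary to the choice of $h$.

#### The valuation

Let $\eta$ be a closed client with recorded height $h$, on side $s$. Each node has finitely many ports other than those of $H$. So the connected components of the graph of nodes and wires are countable. Choose a client $\xi$ in the reserve of side $1-s$, outside the component of $\eta$. Interpret $H$ so that $H_{1-s}$ is true.

Make the outputs of $I,R,X,L$ true at $\xi$, and those of $I,R,Y$ true at $\eta$. Both antecedents are then true. Make all other client outputs false. Outside the components of $\xi$ and $\eta$, make all outputs false. No rule node fires there, so all rule nodes there are true.

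In each of the two components, apply Lemma 8(b) to the $\Gamma$-nodes, with the chosen client's $I$ as source. This makes those nodes true, with at most $N$ true $G$-outputs per component. It remains to make the $\Delta$-nodes true and the two consequents false. In both components we begin with the least valuation in which each $\Delta$-node selects all its outputs except $D$.

**The component of $\xi$.** All $Y$-ports are false, so no finish node fires. Hence all $V$-, $A_0$-, $A_1$- and $D$-ports are false.

The firing step nodes form a path of $R$-wires from $\xi$, and each needs its own true $G$-output. So there are at most $N$ of them, and by (P3) at most $h$. Thus at most $h$ of the $T$-outputs are true.

Suppose an end node fires. Tracing back gives a ladder of firing nodes. Each of its links needs its own true $T$-output, so its length is at most $h$. By (P2), its top is resolved. But a resolved top cannot fire, because $A_0$ and $A_1$ are false. So no end node fires. Consequently all $\Delta$-nodes are true, and $\xi$'s $J$-input is false.

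If $\xi$'s $U$-input is false, its consequent is false. Otherwise that input is wired to a firing $\mathrm{close}_i$ node. This is the only firing close node, since only one $L$-output is true. By (P1), $\xi$ is closed, and since it lies in the reserve, it is spoiled. Its choice is therefore $1-i$. No $B_{1-i}$-output is true, so again its consequent is false.

**The component of $\eta$.** All $X$- and $L$-ports are false, so all $\Delta$-nodes are true. All $B_0$- and $B_1$-ports are false, and $\eta$ is closed. Hence its consequent is false unless its $J$-input is true.

Suppose that input is true. Tracing back gives a ladder of firing nodes, of some length $n$. Since $X$ is false, the $V$-input of its top is wired to a firing $\mathrm{finish}_i$ node $f$. This node ends the path of $R$-wires from $\eta$, and is the only firing finish node. Let $m$ be the number of step nodes on this path. Since height $h$ is recorded for $\eta$, Lemma 9(b) gives $m\ge h$.

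By (P1), the top is resolved. It fires, and no $A_{1-i}$-output is true, so its choice is $i$. It is therefore not spoiled, and condition 1 gives $n\le h$.

The $m$ step nodes and $f$ have $m+1>n$ outputs labelled $D$. One of these is wired to none of the ladder's $n$ links. At its node, select $D$ in place of $R$, or in place of $V$ and $A_i$ if the node is $f$. Take the new least valuation.

All $X$-, $L$-, $B_0$- and $B_1$-ports remain false, so all $\Delta$-nodes are still true. No $V$-output is now true, so the ladder's top does not fire. None of its links has a true $D$-input. Thus $\eta$'s $J$-input is false, and so is its consequent.

We have found a valuation that makes $!(\Gamma\wedge\Delta)$ true and falsifies one client on each side. By Lemma 7, $M$ loses $F$ under some interpretation. This contradiction completes the proof of Theorem 4. ∎
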